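# Entanglement entropy for deformed even spheres and any spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The shape dependence of the entanglement entropy is calculated for every free massless field of finite spin in $d\ge4$ dimensions, including those with no stress tensor. The spectral shift produced by two separated null deformations of a Rindler wedge is expressed exactly through a Fredholm determinant with a hypergeometric kernel. The entanglement density follows for all Rényi indices, with a controlled remainder. For conformal fields it is proportional to the thermal energy that gives the log coefficient on the round sphere. With the usual locality assumptions, this fixes the logarithmic term on slightly deformed spheres in all even dimensions, and on any smooth surface in four. The extrinsic curvature coefficient for helicity $h$ is $(1+5h^2)/60$ for bosons and $(7+20h^2)/480$ for fermions, giving $7/20$ for the graviton.

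## 1. Introduction.

In [1], Dowker obtained the logarithmic term in the entropy on even spheres from the thermal energy of a free conformal field, a polynomial in the scaled temperature $B=2\pi/\beta$. He found the conformal anomaly for scalars and spinors, and the smaller coefficient $16/45$ for the Maxwell field.

The round sphere is now well understood. Casini, Huerta and Myers, [2], explained the agreement with the anomaly. The Maxwell value was confirmed in [3], and its deficit was attributed to edge modes in [4]. Benedetti and Casini, [5], found $61/45$ for the linearised graviton and proposed $(1+15h^2)/45$ for helicity $h$; see also [6,7,8]. Exact results for the mutual information of round spheres are given in [9,10].

Other shapes have been reached through the stress tensor. In four dimensions, Solodukhin's formula, [11], has a second coefficient, $c$, multiplying the square of the extrinsic curvature. Faulkner, Leigh and Parrikar, [12], showed that the second shape variation, or entanglement density, is fixed by the stress tensor norm $C_T$, and so proved Mezei's formula for deformed spheres, [13].

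For Rényi entropies, Bianchi *et al.*, [14], isolated a relation between this variation and the thermal energy, conjectured in four dimensions in [15], and asked which theories obey it. It fails holographically, [16], and holds for free scalars and spinors, [17]. These arguments do not extend above helicity one, where there is no covariant, gauge-invariant stress tensor, [18]. I know of no value of $c$ derived there for a non-spherical surface.

In this note I calculate the entanglement density directly from the local algebras, for any spin, dimension $d\ge4$ and Rényi index. The main result is (17). For conformal fields it shows that the energy polynomial of [1], continued in the spin, also governs the departure from the sphere, and that the relation of [14] always holds.

The method combines the resolvent approach to free fields, [19], the null plane structure found in [20,21], and Krein's spectral shift, [22].

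## 2. Null cuts of the Rindler wedge

I write the Minkowski metric as
$$ds^2=4\,du\,dv+dy^2,\qquad y\in\mathbb R^{2m},\qquad d=2m+2\ge4 .$$
Until section 5, $d$ may be even or odd. The wedge is $W_0=\{u>0,\ v>0\}$.

Let $f,g\ge0$ be continuous functions of $y$ with disjoint compact supports, and let $\epsilon>0$ be small. Moving the edge along the plane $v=0$ to $u=-\epsilon f(y)$ gives
$$W_f=\Big\{v>0,\ \ u>\sup_{y'}\big[-\epsilon f(y')-|y-y'|^2/4v\big]\Big\},$$
whose points are spacelike to the part $u\le-\epsilon f(y)$ of that plane. Define $W_g$ likewise, with $g$ in place of $f$ and $u,v$ exchanged, and put $W_{fg}=W_f\cup W_g$. The added pieces of null plane are the slabs
$$\Sigma_f=\{-\epsilon f(y)<u<0\},\qquad \Sigma_g=\{-\epsilon g(y)<v<0\}.$$

**The field.** Its helicity states, antiparticles included, form a representation $V$ of ${\rm Spin}(d-2)$ of dimension $N$. The algebra of a region is generated by the smeared field strengths.

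A test function $j$ can be taken to lie in a Lorentz invariant subspace of the $2\sigma$-th tensor power of the Dirac spinor, whose component of highest boost weight, $\sigma$, is $V$. For example, $\sigma=0,1,2$ for the scalar, the Maxwell tensor and the Weyl tensor. Sums of fields are treated term by term.

Use the Fourier factor $e^{i(ku+k'v+p\cdot y)}$, so that $kk'=-p^2$ on shell. The light-front wave function of $j$, with both signs of the frequency kept, is
$$\hat\psi_j(k,p)=(k+i0)^{\sigma-1/2}\,\varpi^{\otimes2\sigma}\,\hat j(k,-p^2/k,p),\qquad \varpi j=j_++\frac{\gamma\cdot p}{k}\,j_- .\tag{1}$$
Here $j_\pm$ are the boost components of a spinor and $(\gamma\cdot p)^2=p^2$. The phase chosen for $k<0$ is a convention.

These vectors lie in $\mathcal H=L^2(\mathbb R_u\times\mathbb R^{2m}_y;V)$. For either statistics, $\|\psi_j\|^2$ is the vacuum average of the anticommutator of the smeared field with its adjoint. The average of the commutator is $\langle\psi_j,\mathsf J\psi_j\rangle$, where $\mathsf J={\rm sign}\,k$.

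For $\alpha=0,f,g,fg$, let $H_\alpha$ be the closed span of the $\psi_j$ with $j$ supported in $W_\alpha$. By a partition of unity, $H_{fg}=\overline{H_f+H_g}$. I need the following extension to any spin of the scalar result in [21]:
$$H_f=\{\psi\in\mathcal H:\ \psi=0\ \text{ for }u<-\epsilon f(y)\}.\tag{2}$$

To prove it, note that $k^{2\sigma}\varpi^{\otimes2\sigma}$ is a polynomial. Hence $(k+i0)^{\sigma+1/2}\hat\psi_j$ is the on-shell transform of a derivative $j'$ of $j$. Up to a constant, this is the transform of $\partial_u(G_c*j')$ on $v=0$, with $G_c$ the scalar commutator function. That function vanishes for $u<-\epsilon f(y)$, by causality.

For almost every $y$, therefore, $e^{ik\epsilon f(y)}(k+i0)^{\sigma+1/2}\hat\psi_j(k,y)$ is in the Hardy class of the upper half plane. The power of $k+i0$ is an outer function and $\hat\psi_j$ is square integrable, so Smirnov's theorem allows the power to be removed. This gives one inclusion.

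For the other, take $j=\delta(v-v_0)\,\partial_u\phi(u,y)$, with $\phi$ smooth, $V$-valued and compactly supported in $u>-\epsilon f(y)$. For small $v_0>0$ the support is in $W_f$. Smoothing in $v$ and letting $v_0\to0$ shows that $(k+i0)^{\sigma+1/2}\hat\phi$ belongs to $H_f$. These vectors are dense in the right side of (2), by the Beurling–Lax theorem, again because the power is outer.

**The other null plane.** The same construction on $u=0$ uses $\varpi'j=j_--(\gamma\cdot p/k')j_+$, which equals $-(\gamma\cdot p/k')\varpi j$ on shell. Up to a constant phase, the two wave functions are thus related by the unitary map
$$\widehat{U\psi}(k',p)=\frac{|p|}{k'}\,M(\hat p)\,\hat\psi(-p^2/k',p),\qquad M(\hat p)=(\gamma\cdot\hat p)^{\otimes2\sigma}\big|_V ,\tag{3}$$
and $UH_g$ consists of the functions vanishing for $v<-\epsilon g(y)$. The integral $\int_0^\infty e^{-tv}J_0(2\sqrt{cv})\,dv=e^{-c/t}/t$ shows that, for $u,v<0$ and fixed $p$, the kernel of $U$ is
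$$i\,|p|\,J_0\big(2|p|\sqrt{uv}\big)\,M(\hat p).\tag{4}$$

All the spin dependence is in $M$. Expand it as a finite sum of spherical harmonics, $M=\sum_\ell M_\ell$. The product $M(\hat q)^\dagger M(\hat p)$ is a rotation through twice the angle $\theta$ between $\hat p$ and $\hat q$. Rotational invariance then gives
$${\rm tr}\,M_\ell(\hat p)^\dagger M_{\ell'}(\hat p)=w_\ell\,\delta_{\ell\ell'},\qquad {\rm ch}_V(2\theta)=\sum_\ell w_\ell\,Z_\ell(\cos\theta).\tag{5}$$
Here ${\rm ch}_V$ is the character of a plane rotation, and $Z_\ell$ is the zonal harmonic on $S^{2m-1}$ with $Z_\ell(1)=1$. The weights $w_\ell$ are non-negative and sum to $N$.

**The entropy.** Let $P_\alpha$ be the orthogonal projection on $H_\alpha$, and $A_\alpha=P_\alpha\mathsf JP_\alpha$. As usual for a Gaussian state, a pair of spectral values $\pm\tanh\pi\omega$ of $A_\alpha$ represents an oscillator with Boltzmann factor $e^{-2\pi\omega}$. Its Rényi entropy, $\mathcal S_n(\omega)$, satisfies
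$$\mathcal S_n'(\omega)=\frac{2\pi n}{n-1}\left(\frac1{e^{2\pi n\omega}\mp1}-\frac1{e^{2\pi\omega}\mp1}\right),\tag{6}$$
with the upper sign for bosons and a limit understood at $n=1$.

Each region has infinite entropy. The entanglement density is defined, as in [12], by the combination $\Delta S_n=S_n(W_{fg})-S_n(W_f)-S_n(W_g)+S_n(W_0)$. I shall show that there is an integrable function $\xi$ such that, for every polynomial $\varphi$,
$${\rm Tr}\big[\varphi(A_{fg})-\varphi(A_f)-\varphi(A_g)+\varphi(A_0)\big]=\int_{-1}^1\varphi'(x)\,\xi\,dx .\tag{7}$$
Each operator is extended by zero off its subspace, and the bracket is trace class.

Equation (7) determines $\xi$ uniquely. It is odd, since taking adjoints of the fields preserves each $H_\alpha$ and reverses $\mathsf J$. Writing $x=\tanh\pi\omega$ and counting each pair once, I define
$$\Delta S_n=\int_0^\infty\mathcal S_n'(\omega)\,\xi(\omega)\,d\omega .\tag{8}$$
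No cut-off is involved.

## 3. The determinant

For $z\notin[-1,1]$ put $G_\alpha=(z-A_\alpha)^{-1}P_\alpha$. Then $Q_\alpha=G_\alpha(z-\mathsf J)$ is the idempotent with range $H_\alpha$ and kernel $(z-\mathsf J)^{-1}H_\alpha^\perp$. The differences $T_f=Q_f-Q_0$ and $T_g=Q_g-Q_0$ are idempotents whose products with $Q_0$, in either order, vanish. I first calculate
$$D=\det(1-T_fT_g),$$
and then relate it to (7).

**Factorisation.** Set
$$z=i\tan\pi a,\qquad 0<{\rm Re}\,a<1,\qquad b=a-\tfrac12 .$$
The point $z=\infty$ is $a=1/2$, and the upper side of the cut is $a=-i\omega$. Since $(z+1)/(z-1)=e^{2\pi ib}$,
$$z-\mathsf J=(z-1)(k+i0)^b(k-i0)^{-b}=(z+1)(k'+i0)^{-b}(k'-i0)^{b}.$$

I use two standard Wiener–Hopf facts, valid for $|{\rm Re}\,b|<1/2$, [23]. Cutting off a half line is a bounded operation in the homogeneous Sobolev spaces of order $\pm{\rm Re}\,b$. Also, $(k+i0)^{\pm b}$ preserves supports in right half lines, and $(k-i0)^{\pm b}$ those in left half lines.

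With $\Lambda=(k+i0)^b$, the idempotent $\Lambda^{-1}1_{u>-\epsilon f}\Lambda$ therefore has the range and kernel of $Q_f$, and so equals it. Arguing in the same way with $\Lambda'=(k'+i0)^{-b}$,
$$T_f=\Lambda^{-1}\chi_f\Lambda,\qquad T_g=U^{-1}\Lambda'^{-1}\chi_g\Lambda'U,$$
where $\chi_f,\chi_g$ are the indicator functions of the slabs.

The mass shell condition gives $\Lambda'U=e^{-i\pi b}|p|^{-2b}U\Lambda$. Consequently $T_gT_f$ and $T_fT_g$ are built from
$$\chi_g|p|^{-2b}U\chi_f=iK_{1-a},\qquad \chi_f|p|^{2b}U^{-1}\chi_g=-iK_{\bar a}^\dagger ,$$
where, by (4), $K_a$ acts from $\Sigma_f$ to $\Sigma_g$ with transverse symbol $|p|^{2a}J_0(2|p|\sqrt{uv})M(\hat p)$.

**The kernel.** Let $r$ be the transverse separation, with direction $\hat r$. For small $\epsilon$, $4uv<r^2$ throughout the slabs. The angular part of the Fourier transform turns $M_\ell(\hat p)$ into $i^\ell M_\ell(\hat r)$, up to a common sign, and leaves
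$$(2\pi)^{-m}r^{1-m}\int_0^\infty p^{2a+m}J_{\ell+m-1}(pr)\,J_0(2p\sqrt{uv})\,dp .$$
This is a Weber–Schafheitlin integral, [24], §13.4. It converges for $-m<{\rm Re}\,a<(1-m)/2$, and the transform continues analytically in $a$. Writing $s=\ell/2$,
$$K_a=\frac{4^a}{\pi^m r^{2m+2a}}\sum_\ell i^\ell\,\kappa_s(a)\,M_\ell(\hat r)\;{}_2F_1\Big(s+m+a,\,1-s+a;\,1;\,\frac{4uv}{r^2}\Big),\tag{9}$$
$$\kappa_s(a)=\frac{\Gamma(s+m+a)}{\Gamma(s-a)} .$$

The kernel is smooth near the closure of $\Sigma_g\times\Sigma_f$. Extending it with compact support and expanding in a Fourier series shows that it is trace class between any two of the Sobolev spaces above. So $T_fT_g$ and $T_gT_f$ are trace class. The traces of their powers are ordinary integrals of the kernels, and hence
$$D(a)=\det\big(1-K_{\bar a}^\dagger K_{1-a}\big)\quad\text{on }L^2(\Sigma_f;V).\tag{10}$$
This continues $D$ analytically to $-1<{\rm Re}\,a<2$.

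**The trace formula.** At $z=\infty$ the $T$'s are orthogonal projections and $\|T_fT_g\|=O(\epsilon)$. Thus $H_f/H_0$ and $H_g/H_0$ are at a positive angle. For every $z$ there is then a topological direct sum,
$$H_{fg}=H_0\dotplus{\rm ran}\,T_f\dotplus{\rm ran}\,T_g .\tag{11}$$
Call its last two projections $\Pi_f,\Pi_g$. On $H_{fg}$ define
$$\mathcal G=G_f+G_g-G_0,\qquad Y=\mathcal G\,(z-A_{fg})=Q_0+T_f+T_g=1+T_f\Pi_g+T_g\Pi_f .$$
The last form shows that $Y-1$ is trace class and that $\det Y=D$. It is locally bounded in trace norm, and so analytic in that norm.

If $Y\psi=0$, then (11) gives $Q_f\psi=Q_g\psi=0$. So $(z-\mathsf J)\psi$ is orthogonal to $H_f+H_g$, which means $(z-A_{fg})\psi=0$ and $\psi=0$. Therefore $Y$ and $\mathcal G$ are invertible, and $D$ has no zeros off the cut. Moreover $G_{fg}-\mathcal G=(1-Y)G_{fg}$ is trace class.

Differentiating in $z$,
$$Y'Y^{-1}=(\mathcal G'+\mathcal G^2)\mathcal G^{-1}+\mathcal G(G_{fg}-\mathcal G)\mathcal G^{-1}.$$
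The left side and the second term are trace class, so the first term is too. Put $t_f=G_f-G_0$ and $t_g=G_g-G_0$. From $G_\alpha'=-G_\alpha^2$ one finds $\mathcal G'+\mathcal G^2=t_ft_g+t_gt_f$.

Since $\mathcal G=G_0+t_f+t_g$ is the decomposition (11), $t_f\mathcal G^{-1}=\Pi_f$ and $t_g\mathcal G^{-1}=\Pi_g$. The first term is therefore $t_f\Pi_g+t_g\Pi_f$. This has no diagonal blocks in (11), and its trace is zero. I conclude that
$$\frac{d}{dz}\log D={\rm Tr}\,\big(G_{fg}-G_f-G_g+G_0\big).\tag{12}$$

## 4. The entanglement density

To pass from (12) to (8), I need bounds that are uniform in the frequency. Below, $c_0$ denotes constants depending only on $f$, $g$ and the field, and $-1/2\le{\rm Re}\,a\le3/2$.

If $t\ge1$ bounds the moduli of the upper parameters, comparison of series gives
$$|{}_2F_1|\le(1-\sqrt\zeta)^{-2t},\qquad |{}_2F_1-1|\le t^2\zeta\,(1-\sqrt\zeta)^{-2t-2},$$
at argument $\zeta$. Here $\zeta=O(\epsilon^2)$. By Stirling's formula, $|\kappa_s(a)|\le c_0(1+|a|)^{m+2{\rm Re}\,a}$. Each slab has volume $O(\epsilon)$, so multiplying the two Hilbert–Schmidt norms gives
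$$\|K_{\bar a}^\dagger K_{1-a}\|_1\le\eta(a):=c_0\,\epsilon^2(1+|a|)^d\,e^{c_0\epsilon|a|}.\tag{13}$$
In particular $\log|D|\le\eta$.

**The phase of $D$.** On the line $a=1/2-i\omega$, $z$ is real. One of $\pm(z-\mathsf J)$ is then a positive inner product, in which $T_f$ and $T_g$ are orthogonal projections. Thus $D=\prod_j(1-\cos^2\theta_j)$, where the $\theta_j$ are the angles between $H_f/H_0$ and $H_g/H_0$, and $\sum_j\cos^2\theta_j\le\eta$.

This inner product has condition number $e^{2\pi|\omega|}$ relative to the original one. The inverse sine of the smallest angle is the norm of the oblique projection in $H_{fg}/H_0$, so it changes by a factor of at most $e^{\pi|\omega|}$. Hence $\sin^2\theta_j\ge\frac12e^{-2\pi|\omega|}$. Using $-\log(1-x)\le x\,(1-\log(1-x))$,
$$0\le-\log D(\tfrac12-i\omega)\le\eta\,(2+2\pi|\omega|).$$

I now use Backlund's argument. Put $a_0=1/2-i\omega$. The change in $\arg D$ along a horizontal segment from $a_0$, of length at most $1/2$, is at most $\pi$ times one more than the number of zeros of ${\rm Re}\,D$ on it. These are zeros of the analytic function $D(a_0+t)+\overline{D(a_0+\bar t)}$. Jensen's formula on $|t|\le1$ bounds their number by $\log_2\big(\max|D|/D(a_0)\big)$. Therefore
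$$|\arg D(a)|\le c_0(1+|a|)^{d+1}e^{c_0\epsilon|a|},\qquad 0<{\rm Re}\,a<1 .\tag{14}$$

As $|{\rm Im}\,a|\to\infty$, $z$ approaches $\pm1$ at the rate $e^{-2\pi|{\rm Im}\,a|}$. For small $\epsilon$, (14) says that $\arg D$ is bounded away from those points and is $O(|z\mp1|^{-1/2})$ near them. It is thus the Poisson integral of its boundary values, which vanish off the cut, and
$$\log D(z)=\log D(\infty)+\int_{-1}^1\frac{\xi\,dx}{x-z},\qquad \xi(\omega)=\frac1\pi\arg D(-i\omega).\tag{15}$$
Inserting this in (12) and expanding in $1/z$ proves (7). Equations (9), (10) and (15) give the spectral shift exactly for small but finite deformations.

**The leading term.** For $|{\rm Im}\,a|\le\epsilon^{-1/d}$, one has $\eta=O(\epsilon)$ and so $\log D=-{\rm Tr}\,K_{\bar a}^\dagger K_{1-a}+O(\eta^2)$. Replacing the hypergeometric functions by unity and using (5),
$$\log D=-\frac{4\epsilon^2I}{\pi^{2m}}\sum_\ell w_\ell\,\kappa_s(a)\kappa_s(1-a)+O\big(\epsilon^4(1+|a|)^{2d}\big),$$
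$$I=\iint\frac{f(y)\,g(y')}{|y-y'|^{2d-2}}\,dy\,dy' .$$

The gamma function recursion gives $\kappa_s(1-a)=(s+m-a)(s-1+a)\,\kappa_s(-a)$. At $a=-i\omega$ the product $\kappa_s(a)\kappa_s(-a)$ is real and equal to
$$\mu_s(\omega)=\left|\frac{\Gamma(s+m+i\omega)}{\Gamma(s+i\omega)}\right|^2,$$
while the remaining factor has imaginary part $-(m+1)\omega$, whatever the spin. So, for $0\le\omega\le\epsilon^{-1/d}$,
$$\xi(\omega)=2d\,\pi^{1-d}\epsilon^2I\,\omega\,\mu(\omega)+O\big(\epsilon^4\omega(1+\omega)^{2d}\big),\qquad \mu=\sum_\ell w_\ell\,\mu_{\ell/2}.\tag{16}$$
The factor $\omega$ in the remainder follows from oddness and Cauchy's estimate near $a=0$. It cancels the Bose pole in (6).

For fixed $n>0$, (6) decays exponentially. By (14), the range $\omega>\epsilon^{-1/d}$ then contributes less than any power of $\epsilon$ to (8). This establishes the following.

**Theorem.** *For every free massless field of finite spin in $d\ge4$ dimensions and every $n=1/B>0$, the integral (8) converges absolutely for small $\epsilon$, and*
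$$\Delta S_n=-\frac{4\pi^2}{d+1}\,C(n)\,\epsilon^2I+O(\epsilon^4),\qquad C(n)=\frac{d(d+1)}{\pi^d}\,\frac{E(B)-E(1)}{B-1},\tag{17}$$
*where*
$$E(B)=\int_0^\infty\frac{\omega\,\mu(\omega)\,d\omega}{e^{2\pi\omega/B}\mp1}.\tag{18}$$

Since $\mu\ge0$, $C(n)$ is positive for all spins and all $n$. The normalisation is such that the formula of [12] reads $C(1)=C_T$.

## 5. The log coefficient in four dimensions

The step from the density to a logarithm uses the same assumption as [12,14]. The second variation of the regulated entropy is taken to be Lorentz invariant, with the kernel fixed by (17) cut off at a short distance $\delta$. For a normal displacement $X$ of the plane this gives
$$\delta S_n=-\frac{\pi^2C(n)}{d+1}\iint\frac{X(y)\cdot X(y')}{|y-y'|^{2d-2}}\,dy\,dy' .\tag{19}$$

In four dimensions the field strengths of every helicity carry a representation of the conformal group, [25]. If, as in [11], the logarithmic term is also assumed to be a local, conformally invariant integral, then on any smooth closed surface in flat space it is
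$$-\frac1{2\pi}\int\Big(f_a(n)\,\mathcal R+f_b(n)\,\tilde k^2\Big)\log\frac R\delta .\tag{20}$$
Here $\mathcal R$ is the intrinsic curvature, $\tilde k$ the traceless extrinsic curvature and $R$ the size of the surface. The round sphere fixes only $f_a$.

For a ripple of transverse momentum $p$, the second term of (20) is $(f_b/4\pi)\,p^4\log(p\delta)\,|X|^2$. The Fourier transform of $p^4\log p$ is $-32/\pi r^6$. Comparison with (19) gives $f_b=\pi^4C(n)/40$.

For helicities $\pm h$, ${\rm ch}_V(2\theta)=2\cos2h\theta$. So $w_{2h}=2$ and $\mu=2(\omega^2+h^2)$. Evaluating (18),
$$f_b(n)=\frac{(1+B)(1+B^2+10h^2)}{240}\qquad\text{(bosons)},\tag{21}$$
$$f_b(n)=\frac{(1+B)(7+7B^2+40h^2)}{1920}\qquad\text{(fermions)}.\tag{22}$$

For $h\le1$ these equal $\pi^2Z^4\langle T_0^0\rangle_\beta/(B-1)$, where $\langle T_0^0\rangle_\beta$ is the Rindler energy density listed in [1] and $Z$ is the distance from the horizon. Equations (21) and (22) remain valid when no such density exists. At $B=1$,
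$$c=f_b(1)=\frac{1+5h^2}{60}\quad\text{(bosons)},\qquad c=\frac{7+20h^2}{480}\quad\text{(fermions)}.\tag{23}$$

I list the first few values beside the sphere coefficients of [1,5,6]. The entry $h=0$ is a complex scalar.

| $h$ | $0$ | $1/2$ | $1$ | $3/2$ | $2$ |
|---|---|---|---|---|---|
| $4f_a(1)$ | $1/45$ | $11/180$ | $16/45$ | $71/180$ | $61/45$ |
| $c$ | $1/60$ | $1/40$ | $1/10$ | $13/120$ | $7/20$ |

The first three values of $c$ are the standard Weyl anomaly coefficients, which checks the calculation, including its normalisation. The rest are new. For example, the logarithmic term for gravitons across a cylinder of radius $R$ and length $L$ is $-(7L/40R)\log(R/\delta)$.

## 6. Extension to higher dimensions

In even $d$, the unitary free conformal fields are those whose helicity representations have highest weights $(s,\dots,s,\pm s)$, [25]. Each such representation is generated by the $2s$-th tensor power of a highest weight chiral spinor $e$, and one can take $\sigma=s$.

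For these fields the polynomial $(\gamma\cdot p)^{\otimes2s}$ is harmonic on $V$. Indeed its Laplacian is a sum of terms containing $\sum_i\gamma^i\otimes\gamma^i$. In terms of fermionic oscillators, this operator contains an annihilator in every term, so it kills $e\otimes e$. Covariance extends the conclusion to the whole of $V$. Only $\ell=2s$ therefore occurs in (5), and
$$\mu(\omega)=N\prod_{j=0}^{d/2-2}\big(\omega^2+(s+j)^2\big).\tag{24}$$

This is the Plancherel density of the field on hyperbolic space $H^{d-1}$, compare [8]. The thermal energy density there is
$$\mathcal E(B)=\frac{2E(B)}{(4\pi)^{(d-1)/2}\,\Gamma\big(\frac{d-1}2\big)},$$
and $E(B)$ is a polynomial in $B$. The thermodynamic method of [1], applied to (24), gives the round sphere term
$$S_n=\frac{2(-1)^m}{\pi\,(d-2)!}\int_0^\infty\mu(\omega)\,\mathcal S_n(\omega)\,d\omega\ \log\frac R\delta .$$

A conformal map takes (19) to the sphere, with the chordal distance in the denominator. Expand the radial displacement as $R\sum a_{L\nu}Y_{L\nu}$ in orthonormal harmonics of degree $L$. The logarithmic part of this kernel is calculated in [14], eq. (3.19). With (17), it gives
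$$\delta S_n=\frac{(-1)^m\,\pi^{m+2}\,C(n)}{2^{d-1}(d+1)\,(d/2)!\,(d-2)!}\sum_{L,\nu}|a_{L\nu}|^2\prod_{j=1}^d(L+j-2)\ \log\frac R\delta .\tag{25}$$
This is Mezei's formula for any spin and any $n$.

In the notation of [14], the coefficient in (19) defines the displacement norm, $C_D=2\pi^2(n-1)C(n)/(d+1)$. The twist weight is given thermodynamically by $h_n=2\pi n\,[\mathcal E(1)-\mathcal E(B)]/(d-1)$. Equation (17) becomes
$$C_D=d\,\Gamma\Big(\frac{d+1}2\Big)\Big(\frac2{\sqrt\pi}\Big)^{d-1}h_n ,$$
so their relation holds for every unitary free conformal field in even dimensions $d\ge4$.

In six dimensions the real scalar has $C(1)=6/5\pi^6$. In this unit, and with $S=s(s+1)$,
$$C(1)=N\,\frac{12+14S+35S^2}{12}\quad\text{(bosons)},\qquad C(1)=N\,\frac{351+392S+560S^2}{384}\quad\text{(fermions)}.$$
The Weyl spinor ($N=4$) gives $10$ and the chiral two-form ($N=3$) gives $45$, in agreement with the known values of $C_T$, [26]. The chiral $s=2$ field ($N=5$), which has no stress tensor, gives $565$.

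The planar result (17) does not require conformal invariance. With $q=d-2$, equation (5) gives, for the Maxwell field,
$$w_0=\frac{(q-2)^2}{q},\qquad w_2=\frac{4(q-1)}{q},$$
and, for the ordinary graviton,
$$w_0=\frac{(q-1)(q-2)^2}{2(q+2)},\qquad w_2=\frac{4(q-1)(q-2)}{q+4},\qquad w_4=\frac{16(q^2-1)}{(q+2)(q+4)} .$$
In six dimensions their densities at $n=1$ are $46$ and $611$ times that of a scalar.

## 7. Comments

The variable $a$ plays the part of a monodromy about the entangling surface. The product $\kappa_s(a)\kappa_s(1-a)$ is the counterpart of the bilinear displacement operator of free defect theories, [14,17,27]. Here it arises from the relative position of two subspaces, which is why no stress tensor is needed.

The theorem is proved for the entropy defined by (8). Its conversion into the logarithmic terms (20) and (25) relies on the standard assumptions stated in section 5, which I have not derived from a regulator. For $d\ge6$, only the part quadratic in the deformation is determined.

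Like the thermodynamic entropy of [1], the definition (8) counts the modular spectrum and includes no separate edge modes at zero frequency. Adding such modes turns $16/45$ into $31/45$, [4], and for higher spins they might also shift $f_b$ by a term independent of $n$. The real part of $\log D$, which drops out of (8) at leading order, is proportional to $h^2(h^2-1)$ at $\omega=0$ in four dimensions, so this possibility cannot be dismissed for the graviton. I have not shown that a regularisation by mutual information reproduces (23) beyond spin one.
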